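# A pigeonhole proof of the finiteness of the polyhedral ℚ-codegree spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paffenholz proved that the ℚ-codegrees of $d$-dimensional lattice polytopes with $\alpha$-canonical normal fan take only finitely many values above any positive threshold. His proof and its later simplification both rest on the Lagarias–Ziegler finiteness theorem for lattice polytopes. We give a one-page proof that uses only the pigeonhole principle, a separating hyperplane and Carathéodory's theorem. It gives an explicit bound, and it also proves the Fine version of the theorem, due to Garzón Mora and Haase.

## 1. The theorem and its known proofs

Let $P\subset\mathbb R^d$ be a lattice polytope of dimension $d\ge1$. For each facet $F$, let $\langle a_F,y\rangle\le b_F$ be its defining inequality, where $a_F\in\mathbb Z^d$ is primitive and $b_F\in\mathbb Z$. Put
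$$\ell_F(y)=b_F-\langle a_F,y\rangle,\qquad c=\max_{y\in\mathbb R^d}\ \min_F\ \ell_F(y).$$
This maximum is positive and is attained in $P$. The *ℚ-codegree* of $P$ is $\operatorname{codeg}_{\mathbb Q}(P)=1/c$.

A fan is *$\alpha$-canonical* if every nonzero lattice vector in each of its cones is a nonnegative combination of that cone's primitive ray generators with coefficient sum at least $\alpha$. The normal cones of the vertices of $P$ cover $\mathbb R^d$. So if the normal fan of $P$ is $\alpha$-canonical, then for every $u\in\mathbb Z^d\setminus\{0\}$ there is a vertex $v$ of $P$ such that
$$u=\sum_{F\ni v}\nu_Fa_F\qquad\text{with}\quad \nu_F\ge0,\quad \sum_{F\ni v}\nu_F\ge\alpha. \tag{1}$$

For integers $d,r\ge1$ put
$$N(d,r)=(d+r)^{(d+2)^{d+2}}.$$

**Theorem.** *Let $\alpha>0$, let $r>1/\alpha$ be an integer, and let $N=N(d,r)$. If $P$ is a $d$-dimensional lattice polytope with $\alpha$-canonical normal fan, then $\operatorname{codeg}_{\mathbb Q}(P)=q/m$ for positive integers $q,m$ with $q\le N$.*

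*Consequently, for every $\varepsilon>0$, the ℚ-codegrees of such polytopes take at most $N^2/\varepsilon$ values in $[\varepsilon,\infty)$.*

The finiteness assertion is the main theorem of Paffenholz [P, Theorem 3.1] in full. It contains the toric case of Fujita's spectrum conjecture. (The arXiv version of [P] prints "$\alpha,\varepsilon\ge0$" in the statement. This is a misprint: the sets there are defined only for $\alpha,\varepsilon>0$, and positivity is necessary.)

### Previous proofs

Paffenholz studies the convex hull $A$ of the *core normals*, the $a_F$ for which $\ell_F=c$ at every maximizer. He argues in three stages.

1. The core normals are the vertices of $A$, and the origin is the only lattice point in the relative interior of $\alpha A$.
2. By the theorem of Lagarias and Ziegler [LZ], which builds on Hensley [H], there are only finitely many such $A$ up to lattice equivalence.
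3. Each $A$ contributes finitely many ℚ-codegrees above $\varepsilon$.

The main difficulty lies in the theorem cited in the second stage. Its proof requires Diophantine approximation, a volume bound for lattice polytopes with a given positive number of interior points in a sublattice, and the finiteness of the set of lattice polytopes of bounded volume up to equivalence.

The simplest treatment I know is that of Garzón Mora and Haase [GH1, §5], for the Fine ℚ-codegree. It shortens the first stage and keeps the other two. Their later paper [GH2] computes numerators from $d+1$ core normals by Cramer's rule, and again takes finiteness from [LZ]. Beyond the toric case, Fujita's conjecture was proved by Di Cerbo [D] and extended to $\epsilon$-lc pairs by Han and Li [HL]. Those proofs use the minimal model program and Birkar's boundedness results for Fano varieties.

### What is new

The contribution is the proof. We round the multipliers of the linear program defining $c$ to bounded integers, and show that the rounded multipliers still satisfy an exact linear relation. That relation gives the denominator of $c$ at once. We need no structure theory of $A$, no volume bound and no finiteness theorem for polytopes.

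The rounding lemma is a variant of Hensley's approximation lemma [H, Lemma 2], whose sharp forms are due to Averkov [Av] and Ambro [Am]. The idea of turning such an approximation into a forbidden lattice point is also Hensley's. We prove the variant from scratch by two uses of the pigeonhole principle, with no induction and no geometry of numbers. Step 1 below is a weak form of [DHNP, Lemma 2.2], and inequality (4) is a short form of the computation in [P, Lemma 3.8]. None of these results is assumed.

## 2. The proof

**Lemma.** *Let $d,r\ge1$ be integers, and let $\lambda_0,\dots,\lambda_d\ge0$ be real numbers with sum $1$. Then there are integers $p_0,\dots,p_d$ whose sum $q$ satisfies $1\le q\le N(d,r)$ and*
$$p_i\le\Big(q+\frac1r\Big)\lambda_i\qquad\text{for all } i. \tag{2}$$

The idea is to use Dirichlet's approximation argument at a scale where each $\lambda_i$ is either large enough to absorb the error or small enough to be rounded to zero.

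*Proof.* Put $Q_0=d+r$ and $Q_{k+1}=Q_k^{\,d+2}$, so that $Q_{d+2}=N(d,r)$. The $d+2$ open intervals $(r/Q_{k+1},\,r/Q_k)$, for $0\le k\le d+1$, are disjoint. Hence one of them contains none of the $d+1$ numbers $\lambda_i$. Fix such a $k$ and write $Q=Q_k$.

Cut $[0,1)^{d+1}$ into $Q^{d+1}$ half-open cubes of side $1/Q$. Two of the points $j(\lambda_0,\dots,\lambda_d)\bmod 1$, for $j=0,\dots,Q^{d+1}$, lie in the same cube. Subtracting them gives integers $q,p_0,\dots,p_d$ with
$$1\le q\le Q^{d+1}\le N(d,r),\qquad |p_i-q\lambda_i|<1/Q .$$
Then $\left|\sum p_i-q\right|<(d+1)/Q\le1$, so $\sum p_i=q$. By the choice of $Q$, each $i$ falls under one of two cases.

- If $\lambda_i\ge r/Q$, then $p_i<q\lambda_i+1/Q\le(q+1/r)\lambda_i$.
- If $\lambda_i\le r/Q^{d+2}$, then $p_i<q\lambda_i+1/Q\le(r+1)/Q\le1$, so $p_i\le0$.

In both cases (2) holds. ∎

*Proof of the Theorem.* Choose $x$ with $\min_F\ell_F(x)=c$. Call a facet $F$ *tight* if $\ell_F(x)=c$.

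**Step 1: a real relation.** The origin lies in the convex hull of the normals of the tight facets. Otherwise, a separating hyperplane gives a vector $z$ with $\langle a_F,z\rangle<0$ for all tight $F$. Then $\min_F\ell_F(x+\delta z)>c$ for small $\delta>0$, contradicting the definition of $c$.

By Carathéodory's theorem, a point in the convex hull of a subset of $\mathbb R^d$ is a convex combination of $d+1$ of its elements, with repetitions allowed. So there are tight facets, with inequalities $\langle a_i,y\rangle\le b_i$ for $0\le i\le d$, and numbers $\lambda_i\ge0$ such that
$$\sum\lambda_i=1,\qquad \sum\lambda_ia_i=0,\qquad b_i-\langle a_i,x\rangle=c\ \text{ for all } i. \tag{3}$$

**Step 2: a bounded integer relation.** Take $p_0,\dots,p_d$ and $q$ from the Lemma, and put
$$u=-\sum p_ia_i\in\mathbb Z^d,\qquad t_i=\Big(q+\frac1r\Big)\lambda_i-p_i .$$
By (2) and (3), we have $t_i\ge0$, $\sum t_i=1/r$ and $u=\sum t_ia_i$.

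Suppose $u\ne0$, and take $v$ and $\nu_F$ as in (1). For $F\ni v$ we have $\langle a_F,v-x\rangle=\ell_F(x)\ge c$. For each $i$ we have $\langle a_i,v-x\rangle\le b_i-\langle a_i,x\rangle=c$. The two expressions for $u$ therefore give
$$\alpha c\ \le\ \sum_{F\ni v}\nu_F\langle a_F,v-x\rangle\ =\ \langle u,v-x\rangle\ =\ \sum_i t_i\langle a_i,v-x\rangle\ \le\ \frac cr. \tag{4}$$
This is impossible, since $c>0$ and $\alpha>1/r$. Hence $\sum p_ia_i=0$.

**Step 3: the denominator of $c$.** By (3) and Step 2,
$$m:=qc=\sum p_i\big(b_i-\langle a_i,x\rangle\big)=\sum p_ib_i$$
is a positive integer. Thus $\operatorname{codeg}_{\mathbb Q}(P)=q/m$ with $1\le q\le N$. If $q/m\ge\varepsilon$, then $m\le N/\varepsilon$. This leaves at most $N^2/\varepsilon$ pairs $(q,m)$. ∎

## 3. Two complements

Neither of these is needed for the Theorem.

### The Fine spectrum

For $a\in\mathbb Z^d\setminus\{0\}$ put $\ell_a(y)=\max_{v\in P}\langle a,v\rangle-\langle a,y\rangle$, and let $f=\inf_a\ell_a$. The *Fine ℚ-codegree* of $P$ is $1/\sup f$. The same proof gives the finiteness theorem [GH1, Theorem 5.4] in an explicit form.

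**Proposition.** *The Fine ℚ-codegree of any $d$-dimensional lattice polytope is a rational number with numerator at most $N(d,2)$.*

*Proof.* The function $f$ is upper semicontinuous, and $f\le0$ outside the interior of $P$. If the ball of radius $\rho$ about $y$ lies in $P$, then $\ell_a(y)\ge\rho\|a\|$ for all $a$. So $f$ attains a positive maximum $c$ at an interior point $x$. Moreover, on a fixed neighbourhood of $x$, all but finitely many $\ell_a$ exceed $c+1$.

Step 1 therefore applies with the $\ell_a$ in place of the $\ell_F$. In Step 2 take $r=2$. If $u\neq0$, let $v$ be a vertex maximizing $\langle u,\cdot\rangle$ on $P$. Then (4) is replaced by
$$c\le\ell_u(x)=\langle u,v-x\rangle\le c/2,$$
again a contradiction. Step 3 is unchanged, because the constant terms of the $\ell_a$ are integers. ∎

### The size of the bound

The constant $N(d,r)$ was chosen to keep the proof short, and I do not claim that it improves on what known volume bounds would give. However, doubly exponential growth in $d$ is unavoidable, even for $\alpha=1$. This is shown by a simplex of the type introduced by Zaks, Perles and Wills [ZPW].

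Let $s_1=2$ and $s_{k+1}=s_1\cdots s_k+1$ be Sylvester's sequence. For $d\ge2$ put $t=s_d-1$, so that $\sum_{i<d}1/s_i=1-1/t$. The simplex
$$P=\operatorname{conv}(0,\ s_1e_1,\ \dots,\ s_{d-1}e_{d-1},\ te_d)$$
has facet normals $-e_1,\dots,-e_d$ and $a=(t/s_1,\dots,t/s_{d-1},1)$. The entries of $a$ sum to $t$. So the system $y_i\ge c$, $\langle a,y\rangle\le t-c$ is solvable exactly when $tc\le t-c$. Hence
$$\operatorname{codeg}_{\mathbb Q}(P)=\frac{s_d}{s_d-1},$$
whose numerator in lowest terms is $s_d>2^{2^{d-2}}$.

To see that the normal fan is $1$-canonical, let $u=\nu_0a-\sum_{i=1}^d\nu_ie_i$ be a lattice vector with all $\nu_i\ge0$ and $\sum_{i=0}^d\nu_i<1$. It suffices to show that $u=0$. Integrality gives $u_i\ge0$ for all $i$, and $u_d=0$. Put $n=\sum u_i$, so that $n>\nu_0t-1$. For $i<d$ we have $s_iu_i\le\nu_0t<n+1$, and hence $u_i\le n/s_i$. Summing gives $n\le n(1-1/t)$. So $n=0$ and $u=0$.
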